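\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{tgtermes}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Interpolation over structured grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nica's Combinatorial Nullstellensatz for structured grids. The same few lines prove his Complete Coefficient Theorem. Both results come from one observation: Lagrange interpolation over a $\lambda$-null grid either fixes a monomial, or lowers its degree by more than $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a field. Evaluating a polynomial $f\in F[X_1,\dots,X_n]$ over a finite grid $A_1\times\dots\times A_n\subseteq F^n$ loses information, and one would like to know what survives:
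\begin{itemize}
\item[$\bullet$] which monomials of $f$ guarantee a non-zero value on the grid?
\item[$\bullet$] which coefficients of $f$ can be computed from the values?
\end{itemize}
For monomials of top degree, the first question is addressed by the Combinatorial Nullstellensatz of Noga Alon \cite{Al}, and the second by the Coefficient Theorem of Uwe Schauz \cite{Sch}, Micha\l{} Laso\'n \cite{L}, and Roman Karasev and Fedor Petrov \cite{KP}. Bogdan Nica \cite{N} discovered that both results reach below the top degree when the sides of the grid are structured, in the following sense.

Throughout, subsets are non-empty, degree means total degree, and $\deg(0)=-\infty$. For a finite subset $A\subseteq F$, we write $\Pi_A(X)=\prod_{a\in A}(X-a)$.

\begin{defn}[\cite{N}]
A finite subset $A\subseteq F$ is \emph{$\lambda$-null}, where $0\leq\lambda\leq |A|$, if the $\lambda$ coefficients of $\Pi_A$ that follow the leading one are zero. In other words,
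\begin{align}\label{eq: null}
\deg\big(X^{|A|}-\Pi_A(X)\big)<|A|-\lambda.
\end{align}
\end{defn}

The two main results of \cite{N}, Theorems 3.1 and 6.2 there, read as follows.

\begin{thm}[Structured Combinatorial Nullstellensatz]\label{Thm: GCN}
Let $A_1,\dots,A_n\subseteq F$ be finite and $\lambda$-null, and let $0\leq k_i<|A_i|$ for each $i$. If $f\in F[X_1,\dots,X_n]$ has degree at most $k_1+\dots+k_n+\lambda$, and its coefficient at $X_1^{k_1}\dots X_n^{k_n}$ is non-zero, then $f$ takes a non-zero value on $A_1\times\dots\times A_n$.
\end{thm}

\begin{thm}[Complete Coefficient Theorem]\label{Thm: CCT}
Let $A_1,\dots,A_n\subseteq F$ be finite and $\lambda$-null. If $f\in F[X_1,\dots,X_n]$ has degree at most $(|A_1|-1)+\dots+(|A_n|-1)+\lambda$, then its coefficient at $X_1^{|A_1|-1}\dots X_n^{|A_n|-1}$ is
\begin{align*}
\sum_{a\in A_1\times\dots\times A_n}\frac{f(a)}{\Pi'_{A_1}(a_1)\dots\Pi'_{A_n}(a_n)}.
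\end{align*}
\end{thm}

Taking $\lambda=0$ gives back the two classical results. The theorems of \cite{N} on zero-sum, multiplicative, and additive grids are instances of Theorem~\ref{Thm: GCN} for positive values of $\lambda$.

We know of three earlier proofs of Theorem~\ref{Thm: GCN}. The first one in \cite{N} is a degree count which rests on \cite[Thm.1.1]{Al}: a polynomial vanishing on the grid is a combination of the $\Pi_{A_i}(X_i)$, with controlled degrees. That result, in turn, is proved by repeated division and by an induction on the number of variables. The second proof in \cite{N}, the only one of the three that yields Theorem~\ref{Thm: CCT}, uses Sylvester's identity, a translation of nullity into the vanishing of complete symmetric polynomials, and a degree-raising step. The third proof, by Erhard Aichinger, John Schmitt and Henry Zhan \cite{ASZ}, establishes a more general statement. It uses the fact that the $\Pi_{A_i}(X_i)$ form a Gr\"obner basis for the vanishing ideal of the grid, and it follows the distinguished monomial through each step of multivariate division.

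In Section~\ref{sec: main} we prove both theorems at once, with none of these tools and with no induction. We do not assume the case $\lambda=0$. The only fact we use is that a non-zero polynomial in one variable has no more roots than its degree. Section~\ref{sec: unequal}, which is not needed for the two theorems, shows that the more general statement of \cite{ASZ} comes out just as quickly.

The ingredients have a history. Computing coefficients by Lagrange interpolation, one variable at a time, is the method of \cite{Sch, L, KP} over arbitrary grids; see also Omran Kouba \cite{Kou}. Trading $X^{|A|}$ for $X^{|A|}-\Pi_A(X)$ is the basic move in Alon's proof \cite{Al}. The idea that a suitable coefficient survives the reduction of $f$ over the grid appears in \cite{Sch}, is surveyed by G\"unter Rote \cite{R}, and is carried over to null grids in \cite{ASZ}. These are the closest precedents for our argument. What we add is the estimate of Lemma~\ref{lem: drop}, applied to the explicit interpolation formula. As that formula involves only the values of $f$, there is no vanishing ideal to describe. As it factors on monomials, there is no division process to follow.

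\section{Interpolation over null grids}\label{sec: main}
Let $A\subseteq F$ be a finite subset. The Lagrange interpolant of $g\in F[X]$ over $A$ is
\begin{align*}
L_A(g)=\sum_{a\in A} g(a)\:\ell_{A,a}(X), \qquad \textrm{where}\quad \ell_{A,a}(X)=\prod_{b\in A,\: b\neq a}\frac{X-b}{a-b}.
\end{align*}
It has degree less than $|A|$, and it agrees with $g$ on $A$. If $\deg(g)<|A|$ then, by counting the roots of the difference, $L_A(g)=g$. Hence $L_A$ never raises degrees.

\begin{lem}\label{lem: drop}
If $A$ is $\lambda$-null and $d\geq |A|$, then $\deg L_A(X^d)<d-\lambda$.
\end{lem}

\begin{proof}
The polynomial $g=X^{d-|A|}\big(X^{|A|}-\Pi_A(X)\big)$ agrees with $X^d$ on $A$, so $L_A(X^d)=L_A(g)$. By \eqref{eq: null}, $\deg L_A(g)\leq\deg(g)<d-\lambda$.
\end{proof}

Given a finite grid $A_1\times\dots\times A_n$ and $f\in F[X_1,\dots,X_n]$, put
\begin{align}\label{eq: L}
L(f)=\sum_{a\in A_1\times\dots\times A_n} f(a)\:\ell_{A_1,a_1}(X_1)\dots\ell_{A_n,a_n}(X_n).
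\end{align}
The map $L$ is linear. For a monomial, the sum factors:
\begin{align}\label{eq: factor}
L(X_1^{d_1}\dots X_n^{d_n})=L_{A_1}(X_1^{d_1})\dots L_{A_n}(X_n^{d_n}).
\end{align}

\begin{thm}\label{Thm: main}
Let $A_1,\dots,A_n\subseteq F$ be finite and $\lambda$-null, and let $0\leq k_i<|A_i|$ for each $i$. If $\deg(f)\leq k_1+\dots+k_n+\lambda$, then $f$ and $L(f)$ have the same coefficient at $X_1^{k_1}\dots X_n^{k_n}$.
\end{thm}

\begin{proof}
By linearity, we may take $f=X_1^{d_1}\dots X_n^{d_n}$. If $d_i<|A_i|$ for each $i$, then $L(f)=f$ by \eqref{eq: factor}. Suppose that $d_i\geq |A_i|$ for some $i$. In \eqref{eq: factor}, the $i$-th factor has degree less than $d_i-\lambda$ by the lemma, and each other factor has degree at most the corresponding $d_j$. So
\[\deg L(f)<\deg(f)-\lambda\leq k_1+\dots+k_n.\]
Thus $X_1^{k_1}\dots X_n^{k_n}$ does not appear in $L(f)$. Nor does it appear in $f$, as $d_i>k_i$.
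\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: GCN}]
Theorem~\ref{Thm: main} gives $L(f)\neq 0$, so some value $f(a)$ in \eqref{eq: L} is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: CCT}]
Apply Theorem~\ref{Thm: main} with $k_i=|A_i|-1$, and read off the coefficient from \eqref{eq: L}: the coefficient of $X^{|A|-1}$ in $\ell_{A,a}$ is $\prod_{b\neq a}(a-b)^{-1}=1/\Pi'_A(a)$.
\end{proof}

\section{Unequal nullities}\label{sec: unequal}
Above, we added up the degrees of the factors in \eqref{eq: factor}. If we look at a single factor instead, then each side of the grid may have its own nullity, and the bound on the total degree can be weakened.

\begin{thm}\label{Thm: unequal}
For each $i$, let $A_i\subseteq F$ be finite and $\lambda_i$-null, and let $0\leq k_i<|A_i|$. Assume that every monomial $X_1^{d_1}\dots X_n^{d_n}$ of $f$, other than $X_1^{k_1}\dots X_n^{k_n}$, admits an index $i$ such that
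\[d_i\neq k_i \qquad\textrm{and}\qquad d_i\leq\max\{|A_i|-1,\: k_i+\lambda_i\}.\]
Then $f$ and $L(f)$ have the same coefficient at $X_1^{k_1}\dots X_n^{k_n}$. In particular, if this coefficient is non-zero, then $f$ takes a non-zero value on $A_1\times\dots\times A_n$.
\end{thm}

The last assertion is the theorem of Aichinger, Schmitt and Zhan \cite[Thm.2.1]{ASZ}. The first assertion supplements it with a formula for the coefficient, which for $\lambda_1=\dots=\lambda_n=0$ is due to Schauz \cite[Thm.3.2]{Sch}.

\begin{proof}
By \eqref{eq: factor}, $L$ fixes $X_1^{k_1}\dots X_n^{k_n}$. Consider any other monomial of $f$, and its index $i$. If $d_i<|A_i|$, then $L_{A_i}(X_i^{d_i})=X_i^{d_i}$ with $d_i\neq k_i$. If $d_i\geq |A_i|$, then $\deg L_{A_i}(X_i^{d_i})<d_i-\lambda_i\leq k_i$ by Lemma~\ref{lem: drop}. Either way, $X_i^{k_i}$ does not appear in the $i$-th factor of \eqref{eq: factor}. The other factors do not involve $X_i$, so $X_1^{k_1}\dots X_n^{k_n}$ does not appear in the product. This proves the first assertion, and the last one follows from \eqref{eq: L}.
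\end{proof}

\end{document}
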